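\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BC{\mathbb{C}}
\def\BL{\mathbb{L}}
\def\BQ{\mathbb{Q}}
\def\BR{\mathbb{R}}
\def\BX{\mathbb{X}}
\def\BZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\sC{\mathsf{C}}
\def\bp{\mathbf{p}}
\def\vx{\vec{x}}
\def\vy{\vec{y}}
\def\vc{\vec{c}}
\def\vw{\vec{\omega}}
\def\eps{\varepsilon}
\def\coh{\operatorname{coh}}
\def\Coker{\operatorname{Coker}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Nm{\operatorname{N}}
\def\Tr{\operatorname{Tr}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
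\newtheorem{bfhpg}[Lemma]{}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Friezes of finite mutation type]{Friezes of finite mutation type and Gauss composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frieze on a cluster algebra is a homomorphism to the integers which is positive on the cluster variables. The Caldero-Chapoton map produces friezes from cluster tilting objects. In Dynkin type $A$ it produces all of them, but in general it does not.

We determine the connected quivers with at least three vertices which have finitely many friezes up to cluster automorphisms. They are the quivers of finite mutation type, except for the class of $X_7$ and the quivers of once-punctured closed surfaces.

We also classify the friezes on the cluster category of any weighted projective line, and hence those of all Euclidean and tubular types. Each exceptional tube gives a binary quadratic form, and the tubes fit together to a frieze precisely when these forms satisfy a composition law in the sense of Gauss and Bhargava.
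\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Caldero-Chapoton map turns cluster tilting objects into friezes. In Dynkin type $A$, the theorem of Conway and Coxeter \cite{CC} says that every frieze is obtained in this way. In other types there are further friezes, and describing them is a Diophantine problem.

This paper decides when the problem has finitely many solutions up to symmetry. For the Euclidean and tubular types it also describes the solutions, using composition of quadratic forms.

\subsection{Background}
Let $Q$ be a finite quiver without loops and $2$-cycles, and let $A(Q)$ be its cluster algebra over $\BZ$, without coefficients. A \emph{frieze} is a ring homomorphism $f : A(Q) \rightarrow \BZ$ which is positive on all cluster variables. It is \emph{unitary} if it equals $1$ on some cluster.

In a cluster category, the unitary friezes come from the Caldero-Chapoton map of a cluster tilting object by evaluating at $1$. Holm and J\o rgensen \cite{HJ} showed that a rigid object gives a generalised frieze in a similar way. These constructions lead from categories to friezes. Our concern is the converse question of which friezes exist.

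In Dynkin type the number of friezes is finite \cite{GM}, and it is known in each case, see \cite{CC}, \cite{FP}, and \cite{Zh}. In type $\widetilde{A}$ every frieze is unitary \cite{GS}. Felikson and Tumarkin \cite{FeT} classified the friezes on surfaces with non-empty boundary and showed that they fall into finitely many orbits under the mapping class group.

This leaves the closed surfaces and the eight exceptional mutation classes
\begin{equation}
\label{equ:exceptional}
  \widetilde{E}_6,\; \widetilde{E}_7,\; \widetilde{E}_8,\;
  E_6^{(1,1)},\; E_7^{(1,1)},\; E_8^{(1,1)},\; X_6,\; X_7
\end{equation}
among the quivers of finite mutation type, see \cite{FeST}. Here a frieze need not take the value $1$ at all. Figure \ref{fig:E6} shows such a frieze of type $\widetilde{E}_6$.
\begin{figure}
\[
\begin{array}{ccccccccccccccccccc}
\cdots&7&&4&&3&&2&&2&&2&&3&&4&&7&\cdots\\
&&27&&11&&5&&3&&3&&5&&11&&27&&\\
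\cdots&&&74&&18&&7&&4&&7&&18&&74&&&\cdots
\end{array}
\]
\caption{A frieze on $\BZ\widetilde{E}_6$ without ones. The bottom row belongs to the central vertex, and all three arms carry the two upper rows.}
\label{fig:E6}
\end{figure}

\subsection{This paper}
Cluster automorphisms act on friezes, and we call $Q$ \emph{frieze finite} if there are finitely many orbits. Our first main result identifies these quivers.

{\bf Theorem A. }
{\it
Let $Q$ be a connected quiver with at least three vertices. Then $Q$ is frieze finite if and only if
\begin{enumerate}
  \item $Q$ has finite mutation type, and
  \item $Q$ is mutation equivalent neither to $X_7$ nor to the quiver of a closed surface with one puncture.
\end{enumerate}
}

The second main result concerns the cluster category of a weighted projective line with weights $\bp = (p_1, \ldots, p_t)$. Let $Q_{\bp}$ be the quiver of its canonical cluster tilting object. Up to mutation, the $Q_{\bp}$ include every Euclidean quiver. The first six classes in \eqref{equ:exceptional} correspond to
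\[
  \bp = (2,3,3),\; (2,3,4),\; (2,3,5),\; (3,3,3),\; (2,4,4),\; (2,3,6).
\]

The values of a frieze on the mouth of a tube form a \emph{quiddity}, that is, the first row of a periodic infinite frieze. Quiddities are described by triangulations of annuli \cite{BPT}. A quiddity $a$ has a growth coefficient $s$. When $s \geq 3$, write $s = \eps + \eps^{-1}$ with $\eps > 1$. Then $a$ defines a fractional ideal $I(a)$ of $\BZ[\eps]$ and a binary quadratic form $q_a$ of discriminant $s^2 - 4$, see paragraph \ref{bfhpg:ideal}. We write $\Nm$ for norms of elements and ideals.

{\bf Theorem B. }
{\it
The friezes of $A(Q_{\bp})$ are in bijection with the tuples $(s, a^1, \ldots, a^t, \beta)$ where $s \geq 3$ is an integer, $a^i$ is a quiddity of period $p_i$ and growth coefficient $s$, and $\beta \in \BQ(\eps)$ is positive with
\begin{equation}
\label{equ:balanced}
  \beta\, I(a^1) \cdots I(a^t) \subseteq \BZ[\eps]
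  \;\;,\;\;
  \Nm(\beta) \prod_i \Nm\big( I(a^i) \big) = -1.
\end{equation}
The $a^i$ are the values of the frieze on the mouths of the exceptional tubes.

If the forms $q_{a^i}$ are primitive, then $\beta$ exists if and only if their Gauss composite represents $-1$. In this case the $a^i$ and $s$ determine the frieze up to twisting by the canonical element.
}

Theorem B also describes the friezes of every star-shaped tree, including $E_6$, $E_7$, and $E_8$, see Corollary \ref{cor:star}. We do not enumerate the orbits in Theorem A, and we leave open whether the quivers with two vertices and at least three arrows are frieze finite.

Several ingredients are due to others. The case of surfaces with boundary in Theorem A is quoted from \cite{FeT}. Linear recurrences in Euclidean friezes go back to \cite{ARS} and \cite{KS}, and the equality of the growth coefficients of the tubes was shown for Euclidean types in \cite{BFPTY} and \cite{PS}. The passage from periodic continued fractions to ideals is classical \cite{Za}. For $t = 3$, condition \eqref{equ:balanced} is that of a balanced triple in the sense of Bhargava \cite{Bh}, whose cubes have also been used to study three-dimensional tilings \cite{KSSZ}. Lemma \ref{lem:Dynkin} adapts an argument of Muller \cite{Mu2}. Our treatment of closed surfaces is in the spirit of \cite{Wh}, and that of $X_6$ was guided by the link between $X_7$ and genus two in \cite{CS}.

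Sections \ref{sec:bounded} and \ref{sec:quiddities} contain preparations on clusters and quiddities. Section \ref{sec:CC} computes the Caldero-Chapoton map on line bundles, and Section \ref{sec:Gauss} deduces Theorem B. Section \ref{sec:tame} proves finiteness in the Euclidean and tubular types, Section \ref{sec:X} deals with $X_6$ and $X_7$, and Section \ref{sec:surfaces} treats closed surfaces and completes Theorem A.

\section{Bounded clusters}
\label{sec:bounded}

This section reduces frieze finiteness to the search for a cluster with bounded values.

\begin{Setup}
Throughout, $Q$ is a connected quiver with at least two vertices and without loops and $2$-cycles. A \emph{cluster automorphism} is an automorphism of $A(Q)$ which maps one seed to another by an isomorphism of their quivers. Any isomorphism between the quivers of two seeds gives one, see \cite{ASS}.
\end{Setup}

\begin{bfhpg}[Positive points]
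Assigning positive real numbers to the variables of a cluster gives a homomorphism $f$ from its Laurent polynomial ring to $\BR$. We call $f$ a \emph{positive point}. It is positive on all cluster variables, and is determined by its values on any cluster. The friezes are the positive points which are integral on all cluster variables.
\end{bfhpg}

\begin{Lemma}
\label{lem:criterion}
\begin{enumerate}
  \item If $Q$ is frieze finite, then it has finite mutation type.
  \item Let $Q$ have finite mutation type. If there is a constant $C$ such that each frieze is at most $C$ on some cluster, then $Q$ is frieze finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Each cluster $\mathbf{x}$ gives a unitary frieze $f_{\mathbf{x}}$, and this determines $\mathbf{x}$, cf.\ \cite{GS}. Indeed, let $f_{\mathbf{x}} = f_{\mathbf{y}}$. Laurent expansions have positive coefficients \cite{LS}, so each variable of $\mathbf{y}$ is a Laurent monomial in $\mathbf{x}$. No exponent is negative, since the expansion would otherwise fail to be Laurent in an adjacent cluster. The same holds with $\mathbf{x}$ and $\mathbf{y}$ interchanged. The two exponent matrices are non-negative and mutually inverse, so they are permutation matrices.

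A cluster determines its quiver \cite{GSV}. Hence seeds with non-isomorphic quivers give friezes in different orbits.

(ii) Fix one seed for each quiver in the mutation class. Each orbit contains a frieze whose values on one of these seeds lie in $\{ 1, \ldots, \lfloor C \rfloor \}$.
\end{proof}

\begin{Lemma}
\label{lem:Dynkin}
Let $F$ be a set of vertices of $Q$ whose removal leaves a Dynkin quiver. For each $C$ there is a $C'$ such that a frieze which is at most $C$ on the initial variables indexed by $F$ is at most $C'$ on the whole initial cluster.
\end{Lemma}

\begin{proof}
Freeze $F$. Number the other vertices $1, \ldots, r$ so that the arrows between them are increasing, and mutate repeatedly in this order. We get cluster variables $Y_{i,n}$, with $Y_{i,0}$ initial, such that
\[
  Y_{i,n} Y_{i,n+1}
  = P_{i,n} \prod_{j \sim i,\, j > i} Y_{j,n} \prod_{j \sim i,\, j < i} Y_{j,n+1} + P'_{i,n}.
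\]
Here $\sim$ is adjacency, and $P_{i,n}$, $P'_{i,n}$ are monomials in the frozen variables. There are only finitely many seeds by \cite{FZ}, so everything is periodic in $n$, say with period $N$.

A frieze $f$ is at least $1$ on each cluster variable. Hence $f$ of the right hand side is at most $K$ times $f$ of the product of the $Y$'s in it, where $K$ depends only on $Q$, $F$, and $C$. Setting $b_i = \sum_{n=0}^{N-1} \log f(Y_{i,n}) \geq 0$ gives
\[
  2 b_i - \sum_{j \sim i} b_j \leq N \log K.
\]
Multiply by $b_i$ and sum over $i$. Since the Cartan matrix is positive definite, the $b_i$ are bounded. Finally, $\log f(Y_{i,0}) \leq b_i$.
\end{proof}

\begin{Lemma}
\label{lem:integer}
Let $(y_n)_{n \in \BZ}$ be integers, not all zero. If $s \in \BR$ satisfies $y_{n-1} + y_{n+1} = s y_n$ for all $n$, then $s \in \BZ$.
\end{Lemma}

\begin{proof}
After dividing by the greatest common divisor, some $\BZ$-linear combination of the $y_n$ equals $1$. Each $s y_n$ is an integer, so $s$ is one too.
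\end{proof}

\section{Quiddities}
\label{sec:quiddities}

This section attaches an ideal to a quiddity, and proves an estimate which is uniform in the growth coefficient.

\begin{bfhpg}[Continuants]
Let $a = (a_n)_{n \in \BZ}$ be a real sequence with period $p \geq 1$, not necessarily minimal. Consider the recurrence
\begin{equation}
\label{equ:recurrence}
  y_{n-1} + y_{n+1} = a_n y_n.
\end{equation}
Let $k \mapsto m_{j,k}$ be the solution with $m_{j,j} = 0$ and $m_{j,j+1} = 1$. For $j < k$, it is an integer polynomial in $a_{j+1}, \ldots, a_{k-1}$. The Wronskian of two solutions is constant, so
\begin{equation}
\label{equ:diamond}
  m_{j,k} m_{j+1,k+1} - m_{j+1,k} m_{j,k+1} = 1.
\end{equation}
The shift by $p$ acts on the solutions with determinant $1$ and trace
\begin{equation}
\label{equ:trace}
  s = m_{0,p+1} - m_{1,p} = a_0 m_{0,p} - m_{0,p-1} - m_{1,p}.
\end{equation}
This is the \emph{growth coefficient}. Each solution satisfies $y_{n-p} + y_{n+p} = s y_n$. If $s > 2$, we write $D = s^2 - 4$ and $s = \eps + \eps^{-1}$ with $\eps > 1$, so $\sqrt{D} = \eps - \eps^{-1}$.
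\end{bfhpg}

\begin{Definition}
The sequence $a$ is \emph{positive} if $m_{j,k} > 0$ for all $j < k$. A \emph{quiddity} is a positive periodic sequence of integers.
\end{Definition}

\begin{Lemma}
\label{lem:xi}
\begin{enumerate}
  \item If \eqref{equ:recurrence} has a solution with all terms positive, then $a$ is positive.
  \item Let $a$ be positive with $s > 2$. There are unique solutions $\xi$, $\xi'$ with
  \[
    \xi_0 = \xi'_0 = 1 \;\;,\;\; \xi_{n+p} = \eps \xi_n \;\;,\;\; \xi'_{n+p} = \eps^{-1} \xi'_n.
  \]
  Their terms are positive, and with $d = \xi_1 - \xi'_1$ we have
  \begin{equation}
  \label{equ:m}
    m_{j,k} = \frac{ \xi_k \xi'_j - \xi_j \xi'_k }{ d }
    \;\;,\;\;
    d = \frac{ \sqrt{D} }{ m_{0,p} }.
  \end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $y$ is such a solution then $m_{j,k} = y_j y_k \sum_{n=j}^{k-1} (y_n y_{n+1})^{-1}$.

(ii) Let $\xi$, $\xi'$ be any eigenvectors of the shift for $\eps$, $\eps^{-1}$, with Wronskian $d$. The formula for $m_{j,k}$ holds because both sides are solutions with the same values at $k = j, j+1$. It gives $m_{j,j+p} = \xi_j \xi'_j \sqrt{D}/d$, so no term of $\xi$ or $\xi'$ vanishes. Moreover, $\xi_k \xi'_j / d = \lim_{N \rightarrow \infty} \eps^{-N} m_{j,k+Np} \geq 0$ for all $j,k$. So $\xi$ and $\xi'$ have constant sign and can be normalised as stated.
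\end{proof}

\begin{bfhpg}[The ideal and the form of a quiddity]
\label{bfhpg:ideal}
Let $a$ be a quiddity with $s \geq 3$. Then $\BQ(\eps)$ is a real quadratic field. It contains each $\xi_n$, and $\xi'_n$ is the conjugate of $\xi_n$. By \eqref{equ:recurrence}, the $\xi_n$ span the lattice
\[
  I(a) = \BZ + \BZ \xi_1.
\]
It is stable under $\eps$, so it is a fractional ideal of the order $\BZ[\eps]$ of discriminant $D$. Its norm, that is, its covolume relative to $\BZ[\eps]$, is
\[
  \Nm\big( I(a) \big) = d / \sqrt{D} = 1 / m_{0,p}.
\]
By \eqref{equ:m}, the norm form $\Nm(X + Y\xi_1) / \Nm\big( I(a) \big)$ is
\[
  q_a(X,Y) = m_{0,p} X^2 + ( m_{0,p+1} + m_{1,p} ) XY + m_{1,p+1} Y^2.
\]
\end{bfhpg}

\begin{Lemma}
\label{lem:estimate}
There is a constant $K$, depending only on $p$, such that each quiddity of period $p$ with $s \geq 3$ satisfies
\begin{enumerate}
  \item $\xi_{n+1} \xi'_n \leq Kd$,
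  \item $\xi_{n+1} / \xi_n \leq a_n \leq K \xi_{n+1} / \xi_n$,
  \item $\eps \leq a_1 \cdots a_p \leq K^p \eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Equation \eqref{equ:m} gives $m_{j,k+p} > \eps m_{j,k}$. Since $\eps > 2$ and $m_{j,k} \geq 1$ for $j < k$, we get $m_{j,k} \geq 2^{(k-j)/p - 1}$ for $j < k$. By \eqref{equ:diamond}, there is a telescoping product
\[
  \frac{ m_{A,n+1}\, m_{n,B} }{ m_{A,B} }
  = \prod_{j=A}^{n-1} \prod_{k=n+1}^{B-1} \frac{ m_{j,k}\, m_{j+1,k+1} }{ m_{j+1,k}\, m_{j,k+1} }
  = \prod_{j=A}^{n-1} \prod_{k=n+1}^{B-1} \Big( 1 + \frac{1}{ m_{j+1,k}\, m_{j,k+1} } \Big).
\]
The logarithm of the right hand side is at most $\sum_{g,h \geq 1} 2^{1 - (g+h)/p}$, which is finite and depends only on $p$. The left hand side tends to $\xi_{n+1} \xi'_n / d$ as $A \rightarrow -\infty$ and $B \rightarrow \infty$.

(ii) The first inequality is clear from \eqref{equ:recurrence}. The second follows from $a_n = m_{n-1,n+1} \leq \xi_{n+1} \xi'_{n-1} / d$ and part (i).

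(iii) Multiply part (ii) over a period.
\end{proof}

\section{The Caldero-Chapoton map on line bundles}
\label{sec:CC}

This section gives a closed formula for a positive point on the line bundles of a weighted projective line. It then shows that line bundles and simple sheaves control integrality.

\begin{Setup}
\label{set:X}
In Sections \ref{sec:CC} to \ref{sec:tame}, $\BX$ is a weighted projective line over $\BC$ with weights $p_1, \ldots, p_t \geq 2$, where $t \geq 0$. We refer to \cite{GL} for the category $\coh \BX$.

The Picard group $\BL$ is generated by $\vx_1, \ldots, \vx_t$ and the canonical element $\vc$, subject to $p_i \vx_i = \vc$. An element of $\BL$ is always written
\[
  \vx = \sum_i n_i \vx_i + k \vc,
\]
so $n_i$ is well defined modulo $p_i$. The Auslander-Reiten translation $\tau$ is the twist by $\vw = (t-2)\vc - \sum_i \vx_i$. The simple sheaves in the $i$th exceptional tube are $S_{i,n} = \cO\big( (n+1)\vx_i \big) / \cO( n\vx_i )$, and $\tau S_{i,n} = S_{i,n-1}$.
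\end{Setup}

\begin{bfhpg}[The cluster category]
\label{bfhpg:C}
The cluster category $\sC$ of $\BX$ is $2$-Calabi-Yau, see \cite{BKL}. It has the same indecomposable objects and Auslander-Reiten quiver as $\coh \BX$, its suspension is $\tau$, and
\[
  \Ext^1_{\sC}(M,N) = \Ext^1_{\BX}(M,N) \oplus \Hom_{\BX}(M, \tau N).
\]
An element of the first summand gives a triangle $N \rightarrow Y \rightarrow M$ from a short exact sequence. An element $\eta$ of the second gives one with $Y = \Ker \eta \oplus \tau^{-1} \Coker \eta$, because $\coh \BX$ is hereditary.

For $\vx \in \BL$, the object $T(\vx) = \bigoplus_{0 \leq \vy \leq \vc} \cO(\vx + \vy)$ is cluster tilting. Its quiver $Q_{\bp}$ consists of the paths
\[
  0 \rightarrow \vx_i \rightarrow 2\vx_i \rightarrow \cdots \rightarrow (p_i - 1)\vx_i \rightarrow \vc
\]
and $t-2$ arrows from $\vc$ to $0$, where a negative number means arrows in the other direction. Removing the vertex $0$ leaves the \emph{star} with centre $\vc$ and arms of $p_i - 1$ further vertices.

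If $\sum_i (1 - 1/p_i) < 2$, then the star is Dynkin and $Q_{\bp}$ is mutation equivalent to a Euclidean quiver; all Euclidean types occur. If the sum equals $2$, then $\BX$ is tubular. The tubular types with $t = 3$ give the three classes $E^{(1,1)}$, see \cite{BKL} and \cite{BG}.
\end{bfhpg}

\begin{bfhpg}[The Caldero-Chapoton map]
\label{bfhpg:CC}
Let $M \mapsto X_M$ be the Caldero-Chapoton map of \cite{Pa1}, normalised so that the summands of $T(0)$ give the initial cluster of $A(Q_{\bp})$. It turns direct sums into products, and we use the following facts.
\begin{enumerate}
  \item It sends the indecomposable rigid objects onto the cluster variables, and the cluster tilting objects onto the clusters, compatibly with quivers and mutation. This combines \cite{Pa1} and \cite{BKL} with the connectedness of the cluster tilting graph \cite{FG}.
  \item If $\dim \Ext^1_{\sC}(M,N) = 1$, then $X_M X_N = X_Y + X_{Y'}$ where $Y$, $Y'$ are the middle terms of the two non-split triangles \cite{Pa1}.
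  \item If $\tau M \rightarrow Y \rightarrow M$ is an Auslander-Reiten triangle, then $X_{\tau M} X_M = X_Y + 1$, see \cite{DG}.
  \item If $L \rightarrow M \rightarrow N$ is a non-split triangle, then $X_L X_N - X_M$ is a $\BZ$-linear combination of elements $X_Y$, where each $Y$ is the middle term of a non-split triangle $N \rightarrow Y \rightarrow L$.
\end{enumerate}
Item (iv) is the refined multiplication formula of \cite{KPQ}, applied to the line spanned by the class of the given triangle. It requires constructible cones, which holds by \cite{Pa2} since $\sC$ is a generalised cluster category. It is needed only for Theorem B and its corollary.

For a positive point $f$ we write
\[
  f(M) = f(X_M) \;\;,\;\; f(\vx) = f\big( \cO(\vx) \big) \;\;,\;\; a^i_n = f( S_{i,n} ).
\]
Line bundles are rigid, so $f(\vx) > 0$. A superscript $i$ marks the quantities which Section \ref{sec:quiddities} attaches to $a^i$.
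\end{bfhpg}

\begin{Lemma}
\label{lem:relations}
Let $f$ be a positive point. It has the same value $s$ on all simple sheaves at ordinary points, and
\begin{align}
  f(\vx - \vx_i) + f(\vx + \vx_i) & = a^i_{n_i} f(\vx), \label{equ:R1} \\
  f(\vx - \vc) + f(\vx + \vc) & = s f(\vx), \label{equ:R2} \\
  f(\vx - \vc) f(\vx + \vc) & = f(\vx)^2 + \prod_i m^i_{n_i, n_i + p_i}. \label{equ:R3}
\end{align}
We have $s > 2$, and each $a^i$ is positive with growth coefficient $s$. The value of $f$ on a torsion sheaf is an integer polynomial in $s$ and the $a^i_n$.
\end{Lemma}

\begin{proof}
Set $L = \cO(\vx)$ and $S = S_{i,n_i}$. Then $\Ext^1_{\BX}(L,S) = 0$ and $\dim \Hom_{\BX}(L, \tau S) = 1$. The non-split extension of $S$ by $L$ has middle term $L(\vx_i)$, and a non-zero map $L \rightarrow \tau S$ is surjective with kernel $L(-\vx_i)$. So \ref{bfhpg:CC}(ii) gives \eqref{equ:R1}. For a simple sheaf $S$ at an ordinary point, the same argument gives \eqref{equ:R2} with $s = f(S)$, and hence $s$ does not depend on $S$.

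The sequence $n \mapsto f(n\vx_i)$ is a positive solution of the recurrence for $a^i$. So $a^i$ is positive by Lemma \ref{lem:xi}(i), and \eqref{equ:R2} shows that its growth coefficient is $s$.

For $j < k$, let $M_{j,k}$ be the uniserial sheaf with composition factors $S_{i,j+1}, \ldots, S_{i,k-1}$, so $M_{j,j+1} = 0$. For $k \geq j+2$ there are Auslander-Reiten sequences
\[
  0 \rightarrow M_{j,k} \rightarrow M_{j,k+1} \oplus M_{j+1,k} \rightarrow M_{j+1,k+1} \rightarrow 0.
\]
Comparing \ref{bfhpg:CC}(iii) with \eqref{equ:diamond} gives $f(M_{j,k}) = m^i_{j,k}$ by induction on $k-j$. The ordinary tubes are treated in the same way, using the constant sequence $s$. This proves the statement about torsion sheaves.

Next, $2\vc + \vw = \sum_i (p_i - 1)\vx_i$ and $-2\vc + \vw = \sum_i (p_i - 1)\vx_i - 4\vc$. The first degree has a one-dimensional space of sections and the second has none. Hence $\dim \Ext^1_{\sC}\big( L(-\vc), L(\vc) \big) = 1$. One triangle comes from $0 \rightarrow L(-\vc) \rightarrow L^2 \rightarrow L(\vc) \rightarrow 0$. The other comes from the non-zero map $L(-\vc) \rightarrow \tau L(\vc)$. This map is injective, and the $i$th summand of its cokernel is uniserial with factors $S_{i,n_i}, \ldots, S_{i,n_i + p_i - 2}$. Applying $\tau^{-1}$ to the cokernel gives \eqref{equ:R3}.

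Finally, \eqref{equ:R2} and \eqref{equ:R3} give $s > 2$ by the inequality of arithmetic and geometric means.
\end{proof}

\begin{Proposition}
\label{pro:formula}
A positive point satisfies $f(\vx) = u(\vx) + u'(\vx)$ with
\[
  u(\vx) = \gamma\, \eps^k \prod_i \xi^i_{n_i}
  \;\;,\;\;
  u'(\vx) = \gamma' \eps^{-k} \prod_i \xi'^{\,i}_{n_i},
\]
where
\[
  \gamma = \frac{ f(\vc) - \eps^{-1} f(0) }{ \sqrt{D} }
  \;\;,\;\;
  \gamma' = \frac{ \eps f(0) - f(\vc) }{ \sqrt{D} }.
\]
The numbers $\gamma$, $\gamma'$ are positive and $D \gamma \gamma' = \prod_i m^i_{0,p_i}$.
\end{Proposition}

\begin{proof}
Set $u(\vx) = \big( f(\vx + \vc) - \eps^{-1} f(\vx) \big) / \sqrt{D}$ and $u' = f - u$. Equation \eqref{equ:R2} gives $u(\vx + \vc) = \eps u(\vx)$ and $u'(\vx + \vc) = \eps^{-1} u'(\vx)$. Both functions satisfy \eqref{equ:R1}, since its coefficients are invariant under adding $\vc$. So in the direction $\vx_i$ they are proportional to $\xi^i$ and $\xi'^{\,i}$, and the product formulas follow.

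Equation \eqref{equ:R3} for $\vx = 0$ now reads $D\gamma\gamma' = \prod_i m^i_{0,p_i}$. So $\gamma\gamma' > 0$, and $\gamma + \gamma' = f(0) > 0$ shows that both are positive.
\end{proof}

\begin{Proposition}
\label{pro:integral}
A positive point which is integral on line bundles and simple sheaves is integral on all objects of $\sC$. In particular, it is a frieze.
\end{Proposition}

\begin{proof}
We use induction on the rank. Torsion sheaves are covered by Lemma \ref{lem:relations}, so it suffices to treat an indecomposable vector bundle $M$ of rank $r \geq 2$.

For $k \gg 0$, the line bundle $L = \cO(-k\vc)$ satisfies $\Hom_{\BX}(L,M) \neq 0$ and $\Ext^1_{\BX}(L,M) = 0$. A non-zero map gives a non-split exact sequence $0 \rightarrow L \rightarrow M \rightarrow N \rightarrow 0$ where $N$ has rank $r-1$. Since $\coh \BX$ is hereditary, $\Ext^1_{\BX}(L,N) = 0$.

By paragraph \ref{bfhpg:C}, each triangle $N \rightarrow Y \rightarrow L$ therefore has $Y = \Ker \eta \oplus \tau^{-1} \Coker \eta$ for some $\eta : L \rightarrow \tau N$. Both summands have rank less than $r$. So $f(L)$, $f(N)$, and $f(Y)$ are integers, and \ref{bfhpg:CC}(iv) gives $f(M) \in \BZ$.
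\end{proof}

\section{Gauss composition}
\label{sec:Gauss}

This section proves Theorem B in the following more explicit form.

\begin{Theorem}
\label{thm:B}
The assignment
\[
  f \mapsto \big( s,\, a^1, \ldots, a^t,\, \beta = f(\vc) - \eps^{-1} f(0) \big)
\]
is a bijection from the friezes of $A(Q_{\bp})$ to the tuples in Theorem B. The frieze is recovered from
\begin{equation}
\label{equ:Tr}
  f(\vx) = \Tr \Big( \frac{\beta}{\sqrt{D}}\, \eps^k \prod_i \xi^i_{n_i} \Big).
\end{equation}
If the $q_{a^i}$ are primitive, then $\beta$ exists if and only if their composite represents $-1$, and is then unique up to a power of $\eps$. Multiplying $\beta$ by $\eps$ corresponds to twisting by $\vc$.
\end{Theorem}

\begin{proof}
The elements $\eps^k \prod_i \xi^i_{n_i}$ span the ideal $J = I(a^1) \cdots I(a^t)$ over $\BZ$. The dual of $\BZ[\eps]$ under the trace form is $\BZ[\eps] / \sqrt{D}$. So the right hand side of \eqref{equ:Tr} is integral for all $\vx$ if and only if $\beta J \subseteq \BZ[\eps]$. Also, with $\gamma = \beta / \sqrt{D}$, paragraph \ref{bfhpg:ideal} turns the norm condition in \eqref{equ:balanced} into
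\begin{equation}
\label{equ:norm}
  D \Nm(\gamma) = \prod_i m^i_{0,p_i}.
\end{equation}

Let $f$ be a frieze. The $S_{i,n}$ are rigid, so the $a^i$ are quiddities by Lemma \ref{lem:relations}. Lemma \ref{lem:integer} and \eqref{equ:R2} show that $s > 2$ is an integer. In Proposition \ref{pro:formula}, $\gamma'$ is the conjugate of $\gamma$, so we get \eqref{equ:Tr}, \eqref{equ:norm}, and $\beta > 0$. Hence the assignment is well defined. It is injective because \eqref{equ:Tr} determines $f$ on $T(0)$.

Conversely, let a tuple be given and let $F(\vx)$ be the right hand side of \eqref{equ:Tr}. By \eqref{equ:norm}, $\gamma$ and its conjugate are positive, so $F$ has positive integer values. It satisfies \eqref{equ:R1} and \eqref{equ:R2}, and \eqref{equ:norm} says that it satisfies \eqref{equ:R3} for $\vx = 0$.

Let $f$ be the positive point which agrees with $F$ on $T(0)$. We show that $f$ has the given $s$ and $a^i$. Equation \eqref{equ:R1} expresses $a^i_1, \ldots, a^i_{p_i - 1}$ by the values on $T(0)$, so these agree. Hence so do the $m^i_{0,p_i}$, and \eqref{equ:R3} gives $f(-\vc) = F(-\vc)$. Then \eqref{equ:R2} shows that the values of $s$ agree, and \eqref{equ:trace} shows that the $a^i_0$ agree.

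Proposition \ref{pro:formula} now gives $f = F$ on all line bundles. So $f$ is a frieze by Proposition \ref{pro:integral}, and it is mapped to the given tuple.

For the last part, we use the classical correspondence between proper classes of primitive forms of discriminant $D$ and narrow classes of invertible $\BZ[\eps]$-ideals, see \cite[sec.\ 3]{Bh}. It turns composition into multiplication. The forms representing $-1$ correspond to the principal ideals with a generator of negative norm. Our bases $(1, \xi^i_1)$ all have the same orientation, since $d^i > 0$.

If the $q_{a^i}$ are primitive then the $I(a^i)$ are invertible, and their norms are multiplicative. So \eqref{equ:balanced} says that $\beta J = \BZ[\eps]$ and $\Nm(\beta) < 0$, which proves the criterion. Two choices of $\beta$ differ by a totally positive unit. Such a unit greater than $1$ has the form $(g + h\sqrt{D})/2$ with $h \geq 1$ and $g^2 = Dh^2 + 4$, so the smallest one is $\eps$, and it generates the group. The claim about twisting follows from \eqref{equ:Tr}.
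\end{proof}

\begin{Corollary}
\label{cor:star}
The friezes of the star with arms of $p_1 - 1, \ldots, p_t - 1$ vertices are in bijection with the tuples in Theorem B which satisfy $\Tr( \beta / \sqrt{D} ) = 1$.
\end{Corollary}

\begin{proof}
The condition says $f(0) = 1$, and such a frieze of $A(Q_{\bp})$ restricts to a frieze of the star. Conversely, setting the variable at $0$ equal to $1$ maps $A(Q_{\bp})$ into the upper cluster algebra of the star. This equals its cluster algebra because the star is acyclic \cite{Mu1}. So each frieze of the star extends uniquely.
\end{proof}

\begin{Example}
Let $\bp = (2,3,3)$ and $s = 18$, so $\eps = 9 + 4\sqrt{5}$. Take $(a^1_0, a^1_1) = (5,4)$, let $a^2$ and $a^3$ be constantly $3$, and set $\beta = 16(\sqrt{5} - 2)$. Then $I(a^1) = \BZ + \BZ(1 + \eps)/4$, while $I(a^2) = I(a^3)$ is the maximal order $R$. We have $\beta I(a^1) \subseteq 8R \subseteq \BZ[\eps]$ and $\Nm(\beta) = -4 \cdot 8 \cdot 8$, so \eqref{equ:balanced} holds.

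The resulting frieze is the one in Figure \ref{fig:E6}. Its values on line bundles are the terms of $\ldots, 10, 4, 2, 2, 4, 10, \ldots$ and $\ldots, 7, 3, 2, 3, 7, \ldots$, and its values on indecomposable rigid torsion sheaves are $3$, $4$, $5$, and $8$.
\end{Example}

\section{Euclidean and tubular types}
\label{sec:tame}

This section shows that the first six classes in \eqref{equ:exceptional} are frieze finite. A quantity is called \emph{bounded} if it is at most a constant depending only on $\bp$. Recall that each frieze has an integer $s \geq 3$ and quiddities $a^i$; this part of Theorem \ref{thm:B} did not use \ref{bfhpg:CC}(iv).

\begin{Lemma}
\label{lem:H}
There is a constant $H \geq 1$, depending only on $\bp$, such that each frieze satisfies
\[
  f(\vx) \leq u(\vx) + \frac{H}{ u(\vx - \vw) }.
\]
\end{Lemma}

\begin{proof}
Proposition \ref{pro:formula} and \eqref{equ:m} give $\gamma\gamma' \prod_i d^i = \sqrt{D}^{\,t-2}$. Therefore
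\[
  u(\vx - \vw)\, u'(\vx)
  = \gamma\gamma' \eps^{2-t} \prod_i \xi^i_{n_i + 1} \xi'^{\,i}_{n_i}
  = ( 1 - \eps^{-2} )^{t-2} \prod_i \frac{ \xi^i_{n_i + 1} \xi'^{\,i}_{n_i} }{ d^i }.
\]
This is bounded by Lemma \ref{lem:estimate}(i) and $\eps > 2$.
\end{proof}

\begin{Theorem}
\label{thm:Euclidean}
A Euclidean quiver has only finitely many friezes up to powers of $\tau$.
\end{Theorem}

\begin{proof}
Let $\sum_i (1 - 1/p_i) < 2$. A positive multiple of $-\vw$ is then a positive multiple of $\vc$. So $u(-n\vw)$ tends to $0$ as $n \rightarrow -\infty$ and to $\infty$ as $n \rightarrow \infty$. Choose $\vx \in \BZ\vw$ with $u(\vx) \leq 1 < u(\vx - \vw)$. Lemma \ref{lem:H} gives $f(\vx) \leq 1 + H$.

Removing $\cO(\vx)$ from the quiver of $T(\vx)$ leaves a Dynkin star. So $f$ is bounded on $T(\vx)$ by Lemma \ref{lem:Dynkin}, and $T(\vx)$ is a $\tau$-translate of $T(0)$.
\end{proof}

\begin{Setup}
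For the rest of this section, $\bp$ is $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$ in some order. The largest weight $p$ is the order of $\vw$.

An autoequivalence $\Phi$ of the derived category of $\coh \BX$ induces one of $\sC$, which preserves cluster tilting objects and their quivers. So the values $f(\Phi M)$ on rigid objects $M$ define a frieze $f \circ \Phi$. For each line bundle $\cO(\vx)$, there is a $\Phi$ which maps the mouth of an exceptional tube of torsion sheaves onto the $\tau$-orbit of $\cO(\vx)$. Indeed, line bundles are stable, and the semistable sheaves of any slope are the image of the torsion sheaves under some $\Phi$, see \cite{LM}.
\end{Setup}

\begin{Lemma}
\label{lem:slope}
For each frieze $f$ there is a $\Phi$ such that some entry of a quiddity of $f \circ \Phi$ is bounded.
\end{Lemma}

\begin{proof}
We may assume that $f$ has the smallest $s$ among the friezes $f \circ \Phi$. If some $\vx$ satisfies $u(\vx) \leq 1 < u(\vx - \vw)$, then $f(\vx) \leq 1 + H$, and we can choose $\Phi$ to make this an entry of a quiddity.

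Otherwise, on each coset of the finite group $\BZ\vw$, either all values of $u$ exceed $1$ or none does. Set
\[
  P(\vx) = \prod_{n=0}^{p-1} u(\vx - n\vw).
\]
If $p_j = p$, then $P(\vx + \vx_j) = \eps P(\vx)$ by the formula for $u$. So we can choose $\vx$ with $\eps^{-1/2} \leq P(\vx) \leq \eps^{1/2}$.

On the coset of $\vx$, Lemma \ref{lem:H} gives $f(\vy) \leq (1+H) u(\vy)$ if all values of $u$ exceed $1$, and $f(\vy) \leq (1+H) / u(\vy - \vw)$ if none does. In both cases
\[
  \prod_{n=0}^{p-1} f(\vx - n\vw) \leq (1+H)^p \eps^{1/2}.
\]
The factors on the left form a quiddity of some $f \circ \Phi$. By Lemma \ref{lem:estimate}(iii) and the minimality of $s$, their product is at least $\eps$. So $\eps \leq (1+H)^{2p}$, and Lemma \ref{lem:estimate}(iii) bounds all quiddities of $f$.
\end{proof}

\begin{Theorem}
\label{thm:tubular}
The quivers of types $E_6^{(1,1)}$, $E_7^{(1,1)}$, and $E_8^{(1,1)}$ are frieze finite.
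\end{Theorem}

\begin{proof}
By Lemma \ref{lem:criterion}(ii), it is enough to bound a given frieze $f$ on some cluster. By Lemma \ref{lem:slope}, and after renumbering the weights, we may assume $a^1_j \leq C$ for some $j$, where $C \geq 1$ depends only on $\bp$.

Let $\BL'$ be the set of $\vx$ with $n_1 \not\equiv j$ modulo $p_1$. Define a permutation $\sigma$ of $\BL'$ by
\[
  \sigma \vx =
  \begin{cases}
    \vx - \vw & \text{if } \vx - \vw \in \BL', \\
    \vx - \vw + \vx_1 & \text{otherwise.}
  \end{cases}
\]
Lemma \ref{lem:estimate}(ii) gives $u(\sigma\vx) \leq C u(\vx - \vw)$.

The second case occurs once in every $p_1 - 1$ steps, so $\sigma^{p(p_1 - 1)} \vx = \vx + (p/p_1)\vc$. Hence $u(\sigma^n \vx)$ tends to $0$ as $n \rightarrow -\infty$ and to $\infty$ as $n \rightarrow \infty$. Choose $\vx \in \BL'$ with $u(\vx) \leq 1 < u(\sigma\vx)$. Lemma \ref{lem:H} gives $f(\vx) \leq 1 + CH$.

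There is an $l$ with $1 \leq l \leq p_1 - 1$ and $n_1 + l \equiv j$. Mutate $T(\vx)$ at $\cO(\vx + l\vx_1)$. By \eqref{equ:R1}, the new variable has value $a^1_j$. Removing this vertex and $\cO(\vx)$ leaves the star with arms of $p_1 - 2$, $p_2 - 1$, and $p_3 - 1$ vertices. It is Dynkin because $1/(p_1 - 1) + 1/p_2 + 1/p_3 > 1$. So Lemma \ref{lem:Dynkin} bounds $f$ on the mutated cluster.
\end{proof}

\section{The quivers $X_6$ and $X_7$}
\label{sec:X}

This section shows that $X_6$ is frieze finite and that $X_7$ is not. Both quivers were found in \cite{DO}.

\begin{bfhpg}[Mutations of $X_7$]
\label{bfhpg:X7}
The quiver $X_7$ has a \emph{centre} $z$ and three \emph{blocks} $z \rightarrow x_i \rightrightarrows y_i \rightarrow z$. Mutating inside a block reproduces $X_7$. It extends $x_i, y_i$ to a sequence $(x_i^{(n)})_{n \in \BZ}$ of cluster variables with
\begin{equation}
\label{equ:block}
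  x_i^{(n-1)} x_i^{(n+1)} = \big( x_i^{(n)} \big)^2 + z
  \;\;,\;\;
  x_i^{(n-1)} + x_i^{(n+1)} = s_i x_i^{(n)}.
\end{equation}
Any two consecutive terms can serve as $(x_i, y_i)$, and $s_i = (x_i^2 + y_i^2 + z)/(x_i y_i)$.

Set $X = x_2 x_3$ and $Y = y_2 y_3$. Mutating at $z$ gives $\zeta = (x_1 X + y_1 Y)/z$ and the quiver $W$ with arrows
\[
  x_i \rightarrow \zeta \rightarrow y_i \;\;,\;\; x_i \rightarrow y_i \;\;,\;\; y_i \rightarrow x_j \;\; (i \neq j).
\]
Mutating next at $x_1$ gives $x_1^* = (\zeta y_1 + Y)/x_1$ and a copy of $W$ in which $y_1$ plays the role of $\zeta$. Mutating finally at $y_1$ gives $\widetilde{z} = (\zeta Y + x_1^* X)/y_1$ and a copy of $X_7$. Its centre is $\widetilde{z}$, and its blocks are $(\zeta, x_1^*)$, $(y_2, x_3)$, and $(y_3, x_2)$.

Substituting for $\zeta$ gives $z x_1^* = y_1 X + (s_1 y_1 - x_1) Y$, whence
\begin{equation}
\label{equ:move}
  z \widetilde{z} = X^2 + s_1 XY + Y^2.
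\end{equation}
\end{bfhpg}

\begin{Proposition}
\label{pro:X7}
The quiver $X_7$ is not frieze finite.
\end{Proposition}

\begin{proof}
Give $z$ degree $2$ and the $x_i$, $y_i$ degree $1$. Mutation inside a block preserves these degrees, and mutation at $z$ gives $W$ with all degrees $1$. The six vertices of $W$ other than $\zeta$ are equivalent under symmetries which preserve or reverse all arrows. Mutation at one of them gives $W$ with all degrees $1$ again. So each cluster variable is homogeneous of degree $1$ or $2$.

For a positive integer $N$, multiply a unitary frieze by $N^{\deg}$. This gives a frieze whose smallest value on a cluster variable is $N$, and that number is constant on orbits.
\end{proof}

\begin{bfhpg}[Mutations of $X_6$]
\label{bfhpg:X6}
Deleting $y_3$ from $X_7$ gives $X_6$, with a pendant vertex $w = x_3$. Mutation at $w$ gives $w' = (z+1)/w$, and the resulting quiver is $X_7$ with $x_3$ deleted and $y_3 = w'$. Call a seed with either of these two quivers \emph{standard}.

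The formulas of paragraph \ref{bfhpg:X7} hold with the deleted variable set to $1$. In particular, the three mutations take a standard seed to a standard seed.

Fix a frieze, and use the same letters for variables and their values. By \eqref{equ:block} and Lemma \ref{lem:integer}, each block of a standard seed has an integer $s_i \geq 3$.
\end{bfhpg}

\begin{Lemma}
\label{lem:divisibility}
For each standard seed, $z$ divides
\[
  (w - w')^2 + s_1 s_2 (w + w') + s_1^2 + s_2^2.
\]
\end{Lemma}

\begin{proof}
Write $x^{(n)} = x_2^{(n)}$. Apply the three mutations to the seed with $x_3 = w$ and $(x_2, y_2) = (x^{(n)}, x^{(n+1)})$. The new seed has the block $(y_2, w)$, so
\[
  t_n = \frac{ y_2^2 + w^2 + \widetilde{z} }{ y_2 w }
      = \frac{ w x^{(n-1)} + s_1 x^{(n)} + w' x^{(n+1)} }{ z }
\]
is an integer. The second equality uses \eqref{equ:move}, \eqref{equ:block}, and $ww' = z + 1$.

Write $s_2 = \eps + \eps^{-1}$ and $x^{(n)} = A\eps^n + B\eps^{-n}$. Then $AB(\eps - \eps^{-1})^2 = z$ by \eqref{equ:block}, and therefore
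\begin{align*}
  z ( t_{n-1} t_{n+1} - t_n^2 )
  & = ( w\eps^{-1} + s_1 + w'\eps )( w\eps + s_1 + w'\eps^{-1} ) \\
  & = (w - w')^2 + s_1 s_2 (w + w') + s_1^2 + s_2^2 (z + 1). \qedhere
\end{align*}
\end{proof}

\begin{Theorem}
\label{thm:X6}
The quiver $X_6$ is frieze finite.
\end{Theorem}

\begin{proof}
Given a frieze, choose a standard seed with $z$ minimal, and number the blocks so that $s_1 \leq s_2$. Write $x^{(n)} = x_2^{(n)}$, indexed so that $m = x^{(0)}$ is the smallest term. Let $\mu$ be the smaller of $x^{(-1)}$ and $x^{(1)}$.

These two numbers are at least $m$ and have sum $s_2 m$, so their product $m^2 + z$ is at least $(s_2 - 1)m^2$. Together with $s_2 m\mu = m^2 + \mu^2 + z$, this gives
\begin{equation}
\label{equ:neck}
  (s_2 - 2) m^2 \leq z
  \;\;,\;\;
  \mu^2 \leq 2z
  \;\;,\;\;
  s_1 m \mu \leq 4z.
\end{equation}
Similarly, the first block has two consecutive terms which are at most $\sqrt{2z}$. Since also $w \leq z+1$, Lemma \ref{lem:criterion}(ii) shows that it is enough to bound $z$. Assume $z \geq 400$.

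Set $G(X,Y) = X^2 + s_1 XY + Y^2$. By \eqref{equ:move} and the minimality of $z$, for all $n$ we have
\begin{equation}
\label{equ:minimal}
  z^2 \leq G\big( w x^{(n)}, x^{(n+1)} \big)
  \;\;,\;\;
  z^2 \leq G\big( x^{(n)}, w' x^{(n+1)} \big).
\end{equation}

First, apply \eqref{equ:minimal} to the consecutive terms $m$ and $\mu$. By \eqref{equ:neck}, we get $z^2 \leq 2z(v+1)^2$ for both $v = w$ and $v = w'$. Since $ww' = z+1$, it follows that
\[
  w, w' \leq 2\sqrt{z}.
\]

Secondly, in one of these two inequalities, $v$ multiplies $m$ rather than $\mu$. It gives $z^2 \leq 4zm^2 + 8z\sqrt{z} + 2z$, so $m^2 \geq z/8$. Then \eqref{equ:neck} gives
\[
  s_1 \leq s_2 \leq 10.
\]

Thirdly, use the first inequality of \eqref{equ:minimal} with $n = 0$ and the second with $n = -1$. Since $x^{(\pm 1)} \leq 10m$ and $m^2 \leq z$, we get $z \leq v^2 + 100v + 100$ for both $v = w$ and $v = w'$. The smaller one satisfies $z + 1 = v( v + |w - w'| )$, so
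\[
  |w - w'| \leq 201.
\]

Lemma \ref{lem:divisibility} now gives $z \leq 201^2 + 400\sqrt{z} + 200$, whence $z < 250000$.
\end{proof}

\section{Closed surfaces and the proof of Theorem A}
\label{sec:surfaces}

This section treats the remaining quivers of finite mutation type. We refer to \cite{FST} for the quivers of marked surfaces.

\begin{bfhpg}[Lambda lengths]
Let $\Sigma$ be a closed surface with at least two punctures, and at least four if it is a sphere. The cluster variables correspond to the tagged arcs. By \cite{Pe} and \cite{FT}, a positive point is a complete hyperbolic structure of finite area on $\Sigma$, together with a horocycle of some length $h_P$ at each puncture $P$.

Let $\lambda_0(\alpha)$ be the lambda length of an arc $\alpha$ from $P$ to $P'$, measured with horocycles of length $1$. The cluster variables of its tagged versions have the values
\begin{equation}
\label{equ:tagged}
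  \lambda_0(\alpha)\, h_P^{\pm 1/2}\, h_{P'}^{\pm 1/2},
\end{equation}
with a minus at a plain end and a plus at a notched end. A loop enclosing a once-punctured monogon has as lambda length a product of two such values.

In the universal cover, a horocycle is a non-zero vector in $\BR^2$ up to sign, and the lambda length between two horocycles is $|\det(v,v')|$. Only finitely many arcs have lambda length below a given bound.
\end{bfhpg}

\begin{Proposition}
\label{pro:closed}
The quiver of $\Sigma$ is frieze finite.
\end{Proposition}

\begin{proof}
Let $f$ be a frieze, so all arcs have integral lambda length. Consider a simple closed geodesic of length $2\log\eps$. There is an arc $\alpha$ whose intersection number with it is $1$ or $2$. Let $\alpha_n$ be the $n$th Dehn twist of $\alpha$ along the geodesic. These arcs are distinct, so their lambda lengths are unbounded.

Lifting to the universal cover, the lambda length of $\alpha_n$ is $|y_n|$ with
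\[
  y_n = \det( v, A^n v' )
  \;\;\text{ or }\;\;
  y_n = \det( v, A^n B^n v' ),
\]
according to the intersection number. Here $A, B \in \operatorname{SL}_2(\BR)$ have eigenvalues $\eps^{\pm 1}$ and translate along the lifts of the geodesic which are crossed.

In the first case, Lemma \ref{lem:integer} applies to $(y_n)$ with $s = \eps + \eps^{-1}$. In the second, $y_n$ is a linear combination of $\eps^{2n}$, $1$, and $\eps^{-2n}$, so the lemma applies to $(y_{n+1} - y_n)$ with $s = \eps^2 + \eps^{-2}$. In both cases $\eps^2 + \eps^{-2}$ is an integer, and hence at least $3$.

So the lengths of simple closed geodesics have a positive lower bound independent of $f$. By Mumford's compactness theorem, in the form given in \cite{Be}, a mapping class moves the hyperbolic structure into a fixed compact subset of Teichm\"uller space. On this subset, $\lambda_0(\alpha)$ is bounded above for each fixed arc $\alpha$.

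For each puncture $P$, fix an arc to a different puncture $P'$. All four numbers \eqref{equ:tagged} are at least $1$. Hence $h_P h_{P'}$ and $h_P / h_{P'}$, and therefore $h_P$, lie between fixed positive constants. So $f$ is bounded on a fixed triangulation, and Lemma \ref{lem:criterion}(ii) applies.
\end{proof}

The following is Theorem A.

\begin{Theorem}
A connected quiver $Q$ with at least three vertices is frieze finite if and only if it has finite mutation type and is mutation equivalent neither to $X_7$ nor to the quiver of a closed surface with one puncture.
\end{Theorem}

\begin{proof}
Finite mutation type is necessary by Lemma \ref{lem:criterion}(i), and $X_7$ is not frieze finite by Proposition \ref{pro:X7}. For a closed surface with one puncture, each exchange relation is a Ptolemy relation, homogeneous of degree $2$. So multiplying a unitary frieze by $N$ on all cluster variables gives a frieze with smallest value $N$, and there are infinitely many orbits.

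Conversely, let $Q$ satisfy the conditions. By \cite{FeST}, it comes from a marked surface, or is mutation equivalent to $E_6$, $E_7$, $E_8$, or one of the first seven quivers in \eqref{equ:exceptional}.

For a surface with non-empty boundary, there are finitely many friezes up to the mapping class group by \cite{FeT}. Closed surfaces with more than one puncture are covered by Proposition \ref{pro:closed}. The Dynkin types follow from Lemma \ref{lem:Dynkin} with $F = \emptyset$, and the remaining seven classes from Theorems \ref{thm:Euclidean}, \ref{thm:tubular}, and \ref{thm:X6}.
\end{proof}

\end{document}
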